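\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}

\newcommand{\Log}{\operatorname{\mathcal{L}og}}
\newcommand{\Pol}{\operatorname{\mathcal{P}ol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rh}{\mathcal{R}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Nh}{\mathcal{N}}
\newcommand{\Lh}{\mathcal{L}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\ohne}{\smallsetminus}

\newtheorem{lemma}{Lemma}[subsection]
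\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{Conditions}[lemma]{Conditions}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Polylogarithms on abelian varieties as push-forwards\\ from curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Many results on special values of $L$-functions rest on classes that come from polylogarithm extensions. These were constructed by Beilinson and Levin for elliptic curves \cite{BL} and, in unpublished work, for curves of higher genus, and by Wildeshaus \cite{Wi} for abelian schemes. On a curve the polylog is an extension of lisse sheaves. On an abelian scheme of relative dimension $d$ it is a class of degree $2d-1$.

Kings \cite[Theorem 3.2.1]{Ki2} related the two. For a pointed curve $C$ with Jacobian $J$ he proved
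\begin{equation}\label{kings}
\beta(\Pol_J)=\gamma(\Pol_C)\cup(\cl(C)\otimes\Log_J(1)).
\end{equation}
Here $\gamma(\Pol_C)$ is the polylog of $C$ with coefficients pushed out to $\Log_J$, and $\beta$ is the pull-back along the surjection $\I_C\to\I_J$ of augmentation ideals. So \eqref{kings} expresses a pull-back of $\Pol_J$ as a cup product, and not $\Pol_J$ itself. The abelian polylog is known to be motivic \cite{Ki1}, and Huber and Kings \cite{HK} have since extended it to commutative group schemes, functorially in homomorphisms. We know of no later improvement of \eqref{kings}.

In this paper we give formulas for the polylog itself, and we determine exactly when a curve suffices. Say that $\Pol_A$ is \emph{supported} on a closed subset $Z\ni0$ of $A$ if it vanishes on $A\ohne Z$. The main results are theorems \ref{mainA} and \ref{mainJ}:
\begin{itemize}
\item[A)] Over a finite field $\beta$ can be removed. The map $\I_C\to\I_J$ has a section $s$, and $\Pol_J=s^*\gamma(\Pol_C)\cup(\cl(C)\otimes\Log_J(1))$.
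\item[B)] Over a global field, $\Pol_J$ is the push-forward of a class on the symmetric square of $C$, whatever the genus, and the polylog of every abelian variety is supported on a surface. (For $\ell=2$ and a field with a real place we prove this for twice the polylog.) Over any base $S$, the $m$-th symmetric power suffices once $m>\cd_\ell S$.
\item[C)] Over a finitely generated field, in genus $\geq2$ and with $\Z_\ell$-coefficients, a non-zero multiple of $\Pol_J$ is a cup product with $\cl(C)$ if and only if the pointed curve can be defined, geometrically, over a finite field. In characteristic zero this never happens.
\item[D)] Over a finitely generated field and with $\Z_\ell$-coefficients, a non-zero multiple of $\Pol_A$ is supported on some curve, however singular or reducible, if and only if $A$ is geometrically isogenous to a product of elliptic curves and of abelian varieties defined over finite fields.
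\end{itemize}
The negative halves of C) and D) hold for the $\Q_\ell$-polylog as well. Together, B) and D) give the least dimension of a support for every abelian variety over a global field. Over larger finitely generated fields we decide when this dimension is one, but we do not determine it in the other cases.

The negative results come from a theorem on units (theorem \ref{units}). On an elliptic curve every divisor of degree zero on the $\ell^n$-torsion has a principal multiple. We show that on the preimage under $[\ell^n]$ of a curve generating an abelian variety of dimension $\geq 2$, almost no such divisor has one, unless the data come from a finite field. The proof plays local estimates against the product formula, in the spirit of arithmetic potential theory as in \cite{Bo}. In characteristic $p$ it uses Yamaki's theorem \cite{Ya} on the geometric Bogomolov conjecture.

The first part extends \eqref{kings} to arbitrary pointed morphisms and identifies the obstruction to removing $\beta$. It is formal and follows the method of \cite{Ki2}. The second part studies the obstruction, the third proves the theorem on units, and the last deduces the main results. As in \cite{Ki2}, we work in the \'etale realization.

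\section{Definition of the polylogarithm along a morphism}

We recall the polylog of an abelian scheme in a form that applies to every proper scheme mapping to it.

\subsection{The logarithm sheaf}

Let $S$ be a connected noetherian scheme and $\ell$ a prime invertible on $S$. Let $\Lambda$ be $\Z/\ell^r\Z$ or $\Z_\ell$, and put $\Lambda_n=\Lambda/\ell^n\Lambda$. Structure maps to $S$ are denoted by $\pi$.

We write $D(X)$ for the category of pro-objects in the derived $\infty$-category of bounded below complexes of \'etale torsion $\Lambda$-modules on $X$. Thus
\[
R\Hom((\Fh_i),(\mathcal G_j))=R\varprojlim_j\varinjlim_iR\Hom(\Fh_i,\mathcal G_j).
\]
The functors $f^*,Rf_*,f^!$ are applied termwise, and the cohomology of the system $\Lambda=(\Lambda_n)$ is continuous cohomology \cite{Ja}. An object of $D(S)$ is \emph{lisse} if it is given by a sequence of complexes whose cohomology sheaves are finite, locally constant, and zero outside a fixed finite range. It is then a successive extension of shifts of its cohomology pro-sheaves.

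Let $A/S$ be an abelian scheme of relative dimension $d\geq1$ with Tate module $T$. Put
\[
\Log=([\ell^n]_*\Lambda_n)_n,\qquad \Lh=\Log(d)[2d],\qquad \Rh=0^*\Log=\Lambda[[T]],
\]
with the trace maps as transition maps. The augmentation ideal $\I$ is a direct summand of $\Rh$. We add an index $A$ where necessary.

\begin{defn}
A \emph{pointed morphism} is an $S$-morphism $f:X\to A$, with $X$ proper over $S$, together with a section $e$ of $X$ such that $fe=0$. We put
\[
X_n=X\times_{A,[\ell^n]}A,\qquad X^\circ=X\ohne e(S),\qquad
\Ch_X=R\pi_*f^!\Lh .
\]
\end{defn}

The object $\Ch_X$ is covariant in $X$ and computes the homology of the tower $(X_n)$. If $X/S$ is smooth or $S$ is the spectrum of a field, it is lisse, with the groups $H_i(X_{n,\bar s},\Lambda_n)$ as stalks in degree $-i$. We have $\Ch_S=\Rh$. As $[\ell]$ acts by $\ell^i$ on $H_i(A_{\bar s},\Lambda_n)$, we also have $\Ch_A=\Lambda$; this is \cite[Theorem 1.1.4]{Ki2}.

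\subsection{The polylogarithm extension}

Put $\Nh_X=R\pi_*(f^!\Lh|_{X^\circ})[-1]$. Localization gives a triangle
\begin{equation}\label{triangle}
\Nh_X\longrightarrow\Rh\longrightarrow\Ch_X\longrightarrow\Nh_X[1].
\end{equation}
In particular $\Nh_A=\I$. In general the augmentation factors through $\Ch_X$, so the first map comes from a unique map $\rho_X:\Nh_X\to\I$, the \emph{residue}. For $\Fh\in D(S)$, adjunction gives
\begin{equation}\label{adj}
\Hom_{X^\circ}(\pi^*\Fh,f^!\Lh[-1])=\Hom_S(\Fh,\Nh_X).
\end{equation}
If $X$ is smooth of relative dimension $m$, the left side is $\Ext^{2m-1}_{X^\circ}(\pi^*\Fh,f^*\Log(m))$.

\begin{defn}
The \emph{polylog along $f$} is the class $\Pol_f$ that corresponds under \eqref{adj} to the identity of $\Nh_X$. The \emph{obstruction} of $X$ is the composite $o_X:\I\to\Rh\to\Ch_X$.
\end{defn}

For $f=\mathrm{id}_A$ we obtain the class $\Pol_A\in\Ext^{2d-1}_{A^\circ}(\pi^*\I,\Log(d))$ of \cite[Definition 1.2.3]{Ki2}.

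\subsection{The push-forward formula}

Restriction to $f^{-1}(A^\circ)$, followed by the trace $Rf_*f^!\Lh\to\Lh$, defines
\[
f_*:\Hom_{X^\circ}(\pi^*\Fh,f^!\Lh[-1])\longrightarrow\Ext^{2d-1}_{A^\circ}(\pi^*\Fh,\Log(d)).
\]
If $X$ is smooth and $f$ is a closed immersion, $f_*$ is the cup product with the fundamental class of $X$.

\begin{thm}\label{formal}
For every pointed morphism one has $f_*\Pol_f=\rho_X^*\Pol_A$. For a map $\alpha:\Fh\to\I$ the following are equivalent:
\begin{itemize}
\item[a)] $\alpha^*\Pol_A$ lies in the image of $f_*$;
\item[b)] $\alpha$ factors through $\rho_X$;
\item[c)] $o_X\circ\alpha=0$.
\end{itemize}
If $f$ is a closed immersion, they hold if and only if $\alpha^*\Pol_A$ vanishes on $A\ohne X$.
\end{thm}

\begin{proof}
Let $E=f^{-1}(0)$. The map $\Nh_X\to\Nh_A$ that induces $f_*$ comes from the morphisms between the localization triangles of the pairs $(X,e)$, $(X,E)$ and $(A,0)$. On the closed parts the composite $\Ch_S\to\Ch_E\to\Ch_S$ is the identity, so this map is $\rho_X$. By \eqref{adj} this proves the formula and the equivalence of a) and b). As $\I\to\Rh$ is a split monomorphism, \eqref{triangle} shows that b) and c) are equivalent. The last claim is the localization sequence for $X^\circ\subset A^\circ$.
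\end{proof}

\begin{rem}
Let $i:C\to J$ be a pointed curve in its Jacobian. The image of $\Pol_C$ under $\Log_C\to i^*\Log_J$ corresponds to a map $\I_C\to\Nh_C$, whose residue is the canonical map $\I_C\to\I_J$. So the theorem contains \eqref{kings}. Moreover $\Nh_C$ is a lisse pro-sheaf in degree $0$, because the transition maps on $H_2(C_{n,\bar s},\Lambda_n)$ are multiplication by $\ell^{2g}$, where $g$ is the genus. It is the Alexander module of $C$.
\end{rem}

\section{Properties of the obstruction}

We give a vanishing criterion for $o_X$, study products and isogenies, and show what vanishing on a curve implies for zero-cycles.

\subsection{The cohomological dimension of the augmentation ideal}

Let $c(A/S)$ be the least $c\in\{0,1,\dots,\infty\}$ such that $\Ext^i_S(\I,M)=0$ for all $i>c$ and all finite locally constant $\Lambda$-modules $M$.

\begin{lemma}\label{van}
If $\Fh\in D(S)$ is lisse with cohomology in degrees $<-c(A/S)$, then $\Hom_S(\I,\Fh)=0$.
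\end{lemma}

\begin{proof}
We must show $\Ext^i(\I,M)=0$ for $i>c(A/S)$ and a lisse pro-sheaf $M=(M_j)$. Replacing the $M_j$ by their stable images, we may assume that the transition maps are surjective. The functor $\Ext^{i-1}(\I,-)$ is right exact on finite locally constant sheaves. Hence $\varprojlim^1\Ext^{i-1}(\I,M_j)=0$, and the Milnor sequence gives the claim.
\end{proof}

\begin{prop}\label{cd}
One has $c(A/S)\leq\cd_\ell S$. Over a finite field $k$ one has $c(A/k)=0$. Over a global field $k$ one has $c(A/k)\leq1$, provided that $\ell$ is odd or $k$ has no real place.
\end{prop}

\begin{proof}
Since $\I\cong\Rh/\Lambda\cdot[0]$, we have for finite $M$
\[
\Ext^i_S(\I,M)=\varinjlim_nH^i(A[\ell^n]\ohne0,M).
\]
The transition maps are pull-back by $[\ell]$ followed by extension by zero. This gives the first claim.

Over a field $k$, for $\tau=(\tau_j)\in T$ put $k(\tau)=\bigcup_jk(\tau_j)$. Suppose that $\cd_\ell k(\tau)\leq c$ for all $\tau\neq0$, and take a class of degree $i>c$ at stage $n$. For each $\tau\in T\ohne\ell^nT$ it dies over some $k(\tau_j)$. As $T\ohne\ell^nT$ is compact, one $j$ works for all $\tau$, and the class dies at stage $j$. Hence $c(A/k)\leq c$.

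Let $k'$ be a finite field or a non-archimedean completion of a global field, and let $\tau\ne0$. An abelian variety has finite $\ell$-power torsion over every finite extension of $k'$, so $k'(\tau)/k'$ is infinite. It lies in an extension whose Galois group is virtually pro-$\ell$. Thus $\ell^\infty$ divides its degree. For finite $k$ we get $\cd_\ell k(\tau)=0$. For global $k$, all non-archimedean local degrees of $k(\tau)$ are divisible by $\ell^\infty$. By the Hasse principle, the Brauer group of every finite extension of $k(\tau)$ then has no $\ell$-torsion, and so $\cd_\ell k(\tau)\leq1$ (compare \cite[II.3.3]{Se1}).
\end{proof}

\subsection{Products and isogenies}

Over a field, a \emph{curve in $A$} will mean a closed subset of dimension $\leq1$ that contains $0$.

\begin{lemma}\label{prod}
Let $k$ be a field. The class of abelian varieties over $k$ whose polylog is supported on a curve is closed under products and $k$-isogenies.
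\end{lemma}

\begin{proof}
Suppose that $o_{Z'}=0$ and $o_{Z''}=0$ for curves $Z'\subset A'$ and $Z''\subset A''$. Put $Z=(Z'\times0)\cup(0\times Z'')$. The map $\Rh'\otimes\Rh''\to\Ch_Z$ factors through $\Ch_{0\times Z''}=\Rh'\otimes\Ch_{Z''}$, so it kills $\Rh'\otimes\I''$. By symmetry it kills $\I'\otimes\Rh''$. As $\I=(\I'\otimes[0])\oplus(\Rh'\otimes\I'')$, we get $o_Z=0$.

An isogeny $\psi:A'\to A$ of degree prime to $\ell$ identifies $\I_{A'}$ with $\I_A$, and $o_{\psi(Z')}$ factors through $o_{Z'}$. Now let $\psi:A\to A'$ have $\ell$-power degree, and put $Z=\psi^{-1}(Z')$. The coverings $\psi\circ[\ell^n]$ and $[\ell^n]$ of $A'$ are mutually cofinal. Hence $\Ch_Z=\Ch_{Z'}$, and $o_Z$ factors through $o_{Z'}$. Isogenous abelian varieties are linked by these two operations.
\end{proof}

\subsection{Supports and rational equivalence}\label{secrat}

Here $\Lambda=\Z_\ell$ and $k$ is a finitely generated field. Let $G_\infty$ be the absolute Galois group of $k(A[\ell^\infty])$. Write $R\supset I$ for the stalks of $\Rh\supset\I$, and put $\widehat R=\varprojlim_j(R/I^j)\otimes\Q$. This is the completion of the local ring of $R$ at $I$, so it is flat over $R$.

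\begin{defn}
The polylog is \emph{rationally supported} on $Z$ if for every $j$ its image in $\Ext^{2d-1}_{A\ohne Z}(\pi^*\I,(\Log/\I^j\Log)(d))\otimes\Q$ is zero.
\end{defn}

This holds if a non-zero multiple of $\Pol_A$ is supported on $Z$. It also holds if the $\Q_\ell$-polylog of \cite{Wi} is supported on $Z$, and it is preserved by finite extensions of $k$.

The next lemma is standard Kummer theory; the argument is that of Serre \cite{Se2}.

\begin{lemma}\label{kummer}
For every abelian variety $B/k$ the Kummer map $B(k)\otimes\Q_\ell\to H^1(G_\infty,V_\ell B)$ is injective.
\end{lemma}

\begin{proof}
By the Mordell--Weil--N\'eron theorem, $B(k)\otimes\Q_\ell$ injects into $H^1(k,V_\ell B)$. So it suffices to show $H^1(G,W)=0$ for $G=G_k/G_\infty$ and $W=(V_\ell B)^{G_\infty}$. Let $\mathfrak g\subset\operatorname{End}(V_\ell A)$ be the Lie algebra of $G$. By \cite[V.2.4.10]{La}, $H^1(G,W)=H^1(\mathfrak g,W)^G$. The space $H^1(\mathfrak g,W)$ is a subquotient of $\Hom(\mathfrak g,W)$. A Frobenius element at a closed point of good reduction of a model of $k$ acts on the latter with weight $-1$. So there are no invariants.
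\end{proof}

For a curve $Z$ in $A$, let $\af(Z)\subset R$ be the set of all $\mu=(\mu_n)$ such that each $\mu_n\in\Z_\ell[A[\ell^n]]$ vanishes in $\CH_0(Z_{n,\bar k})\otimes\Q_\ell$. It is an ideal, because $A[\ell^n]$ acts on $Z_n$. A homomorphism $\varphi$ of abelian varieties maps $\af(Z)$ into $\af(\varphi(Z))$.

We use the following notation. Let $Y$ be the normalization of the one-dimensional part of $Z_{\bar k}$. Let $\Pi\subset Z(\bar k)$ consist of $0$, the isolated points and the singular points, and let $\Sigma\subset Y$ be its preimage. We enlarge $k$ so that the components of $Y$ and all these points are defined over $k$. An index $n$ denotes the pull-back by $[\ell^n]$.

\begin{prop}\label{chow}
If $\Pol_A$ is rationally supported on a curve $Z$, then $\af(Z)\widehat R\supset I$.
\end{prop}

\begin{proof}
Let $N^\bullet$ be the derived inverse limit of the geometric stalks of $\Nh_Z$. It is a complex of $R$-modules, and $G_\infty$ acts $R$-linearly on
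\[
N:=H^0(N^\bullet)=\varprojlim_nH_1^{\mathrm{BM}}(Z_{n,\bar k}\ohne A[\ell^n],\Z_\ell).
\]
As $R$ is regular, $R/I^j$ has a finite free resolution, and so $N^\bullet\otimes^L_RR/I^j$ is the analogous complex for $\Log/\I^j\Log$. In the same way $N^\bullet\otimes^L_R\F_\ell$ has finite cohomology. Being complete, $N^\bullet$ is therefore perfect. Hence
\[
N\otimes_R\widehat R=\varprojlim_jN_j,\qquad N_j:=H^0(N^\bullet\otimes^L_RR/I^j)\otimes\Q .
\]
By hypothesis and localization, the projection $I\to(R/I^j)\otimes\Q$ lifts to a Galois equivariant map $I\to N_j$. So for $\mu\in I$, the elements of $N_j^{G_\infty}$ with residue $\mu$ form a non-empty affine space of finite dimension. The inverse limit of these spaces is non-empty. Invariants commute with the flat base change $R\to\widehat R$, because finitely many of the operators $\sigma-1$ generate the same submodule of $\operatorname{End}_R(N)$ as all of them. It follows that $\rho_Z(N^{G_\infty})\widehat R\supset I$.

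It remains to show $\rho_Z(N^{G_\infty})\subset\af(Z)$. Let $\nu\in N^{G_\infty}$ have residue $\mu$. Restricting $\nu_n$ to $Z_n\ohne\Pi_n=Y_n\ohne\Sigma_n$, we get a $G_\infty$-invariant element $w$ in the middle of
\[
0\to V_\ell\operatorname{Pic}^0(Y_n)\to H^1(Y_{n,\bar k}\ohne\Sigma_n,\Q_\ell(1))\to\operatorname{Div}^0_{\Sigma_n}\otimes\,\Q_\ell\to0 .
\]
Its image $D$ pushes forward to $\mu_n$. Over a finite extension of $k$ that splits $\Sigma_n$, the cocycle $\sigma\mapsto\sigma w-w$ is, up to sign, the Kummer class of $D$. It vanishes on $G_\infty$. By lemma \ref{kummer}, $D$ is a $\Q_\ell$-combination of principal divisors.
\end{proof}

\section{Units in the tower over a curve}

This part does not involve the polylog. Its goal is to show that $\af(Z)$ is usually zero.

\subsection{Statement and reductions}

Let $A$ be an abelian variety of dimension $d\geq2$ over an algebraically closed field of characteristic $\neq\ell$. Let $Y$ be a smooth projective connected curve, $u:Y\to A$ a morphism, and $\Sigma\subset Y$ a finite non-empty set of points.

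\begin{Conditions}\label{cond}
\begin{itemize}
\item[a)] $u$ is birational onto its image, which lies in no translate of a proper abelian subvariety.
\item[b)] $u(\Sigma)$ consists of torsion points.
\item[c)] The pair $(Y,\Sigma)$ cannot be defined over a finite field.
\end{itemize}
\end{Conditions}

\begin{thm}\label{units}
Under conditions \ref{cond}, the group of principal divisors on $Y_n$ with support in $\Sigma_n$ has rank $o(\ell^{2dn})$ as $n\to\infty$.
\end{thm}

The proof ends in section \ref{secend}. We begin with two reductions.

By a), the image of $\pi_1(Y)$ in $T$ has finite index. Let $A'\to A$ be the corresponding \'etale isogeny, and lift $u$ to $A'$. The number of components of $Y_n$ is bounded, and each is dominated by the $n$-th covering formed with $A'$. So we may assume that all $Y_n$ are connected.

Next, spread out the data over an integral scheme of finite type over the prime field. Principal divisors specialize to principal divisors. In characteristic $0$ we specialize to a closed point. In characteristic $p$ we specialize to the generic point of a curve on which the moduli map of $(Y,\Sigma)$ is not constant. After shrinking the base beforehand, this preserves the conditions. So we may assume that $A$, $Y$, $u$ and the points of $\Sigma$ are defined over a global field $K$, and that $A$ is semistable.

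For each place $v$ of $K$ fix an embedding of $\bar K$ into the completed algebraic closure $\C_v$ of $K_v$. Normalize $|\cdot|_v$ so that the product formula holds on $K$. Then, with $\log|\cdot|_v$ extended $\C$-linearly,
\begin{equation}\label{product}
\sum_v\int_{G_K}\log|\sigma x|_v\,d\sigma=0\qquad(x\in\bar K^\times\otimes\C).
\end{equation}
For $y\in\Sigma$ fix a local parameter $t_y\in K(Y)$ and an integer $m_y\geq1$. The $m_y$ will be chosen in section \ref{secbar}. Let $\widehat T_n$ be the group of complex characters of $T/\ell^nT$, and let $\widehat T=\bigcup_n\widehat T_n$.

\begin{defn}
Let $1\neq\chi\in\widehat T_n$. A \emph{normalized $\chi$-unit} is an element $F$ of the $\chi$-eigenspace of $\Oh(Y_{n,\bar K}\ohne\Sigma_n)^\times\otimes\C$, together with a point $\tilde y$ above some $y\in\Sigma$, such that $\ord_{\tilde y}F=m_y$, and $|\ord F|\leq m_{y'}$ at every point above every $y'\in\Sigma$. We put
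\[
b_v(F)=-\operatorname{Re}\log|\operatorname{lc}(F)|_v,
\]
where $\operatorname{lc}(F)\in\bar K^\times\otimes\C$ is the leading coefficient of $F$ at $\tilde y$ with respect to $t_y$.
\end{defn}

Each eigenspace with $\chi\neq1$ has dimension at most $|\Sigma|$. If it is non-zero, it contains a normalized unit, by scaling. We must therefore show that the characters admitting a normalized unit have density zero in $\widehat T_n$ as $n\to\infty$.

\subsection{Local estimates}

The complex valued function $\phi=-\log|F|_v$ on the analytic curve $Y_{n,v}^{\an}$ over $\C_v$ transforms by $\chi$ and is harmonic outside $\Sigma_n$. At $\tilde y$ we have
\[
\operatorname{Re}\phi=-m_y\log|t_y|_v+b_v(F)+o(1).
\]
At finite places we use Berkovich spaces and Thuillier's potential theory \cite[\S3.1]{Th}. Subharmonicity is local, is preserved by pull-back, holds for $\log|h|$ with $h$ analytic, and implies the maximum principle.

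Let $v$ be finite and $z\in Y_v^{\an}$. The absolute Galois group of the completed residue field $\Hh(z)$ acts on the fibre of the tower by translations. Let $T_z\subset T$ be its image. Then the image of $T_z$ in $T/\ell^nT$ is the stabilizer of each point above $z$. If $T_z\neq0$, it is infinite, so the characters trivial on $T_z$ have density zero.

\begin{defn}
A \emph{barrier} at a finite place $v$ consists of an open subset $\Omega\subsetneq Y_v^{\an}$ with finite boundary, containing $\Sigma$, and a superharmonic function $\psi\geq0$ on $\Omega\ohne\Sigma$. Near each $y\in\Sigma$ we require $\psi=-m_y\log|t_y|_v+\kappa_y$ with a constant $\kappa_y$. The barrier is \emph{good} if $T_z\neq0$ for all $z\in\partial\Omega$.
\end{defn}

\begin{lemma}\label{compare}
Given a barrier, if $\chi$ is non-trivial on $T_z$ for every $z\in\partial\Omega$, then $b_v(F)\leq\kappa_y$.
\end{lemma}

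\begin{proof}
A point above $\partial\Omega$ is fixed by an element on which $\chi\neq1$, so $\phi$ vanishes there. Consider $\operatorname{Re}\phi-\psi$ on the preimage of $\Omega$. Near a point above $y'\in\Sigma$ it is a constant plus a non-negative multiple of $\log|t_{y'}|_v$. So it is subharmonic everywhere, and its upper limit at the boundary is $\leq0$. By the maximum principle it is $\leq0$. Its value at $\tilde y$ is $b_v(F)-\kappa_y$.
\end{proof}

We also need an estimate valid for all $\chi$.

\begin{prop}\label{local}
For every place $v$ there are a constant $B_v\geq0$ and a function $P_v\geq0$ on $\widehat T\ohne\{1\}$, both zero for almost all $v$, such that
\[
b_v(F)\leq B_v+P_v(\chi)
\]
for every normalized $\chi$-unit. The averages of $P_v$ over $\widehat T_n\ohne\{1\}$ are bounded. They tend to $0$ if $v$ is finite and $T_z\neq0$ for some $z$.
\end{prop}

\begin{proof}
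Implied constants may depend on $v$, but not on $n$, $\chi$ or $F$.

\emph{A spectral estimate} (compare \cite{PS}). Let $W$ be a compact connected Riemannian surface or a finite connected graph, and let $\gamma_i$ be finitely many generators of $\pi_1(W)$. For a unitary character $\chi\neq1$ put $\|\chi\|=\max_i|\chi(\gamma_i)-1|$. If a function $h$ on the universal covering transforms by $\chi$, then
\begin{equation}\label{gap}
\|h\|_2\ll\|\chi\|^{-2}\|\Delta h\|_2,
\end{equation}
with norms taken on $W$. To see this, fix a bounded connected domain that contains a fundamental domain and its translates by the $\gamma_i$. By the Poincar\'e inequality, $h$ differs there from a constant $h_0$ by $O(\|dh\|_2)$ in $L^2$. Comparing the translates gives $|h_0|\,\|\chi\|\ll\|dh\|_2$. Hence $\|\chi\|^2\|h\|_2^2\ll\|dh\|_2^2\leq\|h\|_2\|\Delta h\|_2$.

\emph{Infinite places.} Subtract from $\phi$ its logarithmic singularities, multiplied by fixed cut-off functions pulled back from $Y(\C)$. The result $h$ is smooth and transforms by $\chi$. Its Laplacian is $O(1)$ and vanishes on a disc of fixed size around $\tilde y$. The mean value property and \eqref{gap} give $b_v(F)=\operatorname{Re}h(\tilde y)\ll\|\chi\|^{-2}$. In this case put $\Xi_v=\widehat T$.

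\emph{Finite places.} Let $\Gamma\subset Y_v^{\an}$ be the skeleton of a semistable model in which $\Sigma$ reduces to distinct smooth points. The complement of $\Gamma$ is a disjoint union of open discs. Let $D_y$ be the disc containing $y$, attached at the vertex $z_y$. Choose an isomorphism $t_y'$ of $D_y$ with the open unit disc that vanishes at $y$. For almost all $v$, $\Gamma$ is a point and we take $t'_y=t_y$. Let $\Xi_v\subset\widehat T$ be the group of characters that are trivial on $T_z$ for all $z\in\Gamma$.

Suppose first that $\chi$ is non-trivial on $T_z$ for some $z\in\Gamma$. Let $\psi$ be the potential on $\Gamma$ of the electrical current that enters with strength $m_y$ at each $z_y$ and leaves at $z$, normalized by $\psi(z)=0$. Then $0\leq\psi\leq\operatorname{length}(\Gamma)\sum m_y$. Extend $\psi$ by $\psi(z_y)-m_y\log|t'_y|_v$ on $D_y$, and by constants on the other discs. This is a barrier on $Y_v^{\an}\ohne\{z\}$. Lemma \ref{compare} gives $b_v(F)\leq B_v$, where
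\[
B_v=\operatorname{length}(\Gamma)\sum_ym_y+\max_y m_y\bigl|\log|(t'_y/t_y)(y)|_v\bigr| .
\]

Now let $\chi\in\Xi_v$. The covering $Y_\chi=Y_n/\ker\chi$ of $Y$ splits over a neighbourhood of each point of $\Gamma$ \cite[Theorem 3.4.1]{Be}. So it splits over an outer annulus of each complementary disc. Its restriction to such a disc therefore extends by gluing to a finite \'etale covering of $\mathbb P^1$, and is split. Thus $Y_\chi^{\an}\to Y_v^{\an}$ is a topological covering. It follows that $\chi$ is trivial on every $T_z$, and that $\Xi_v$ embeds into the character group of $\pi_1(\Gamma)$. In particular $\Xi_v=\{1\}$ for almost all $v$.

The function $\phi$ descends to $Y_\chi^{\an}$. Above $\Gamma$ it is affine on the edges. By the slope formula, its discrete Laplacian at each vertex is at most $\sum m_y$ in absolute value. So $|\phi|\ll\|\chi\|^{-2}$ above $\Gamma$, by \eqref{gap}. On the lift of $D_y$ through $\tilde y$, the function $\phi$ equals its boundary value minus $m_y\log|t'_y|_v$. Hence $b_v(F)\leq B_v+O(\|\chi\|^{-2})$.

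\emph{Averages.} At every place we may thus take for $P_v$ a constant times $\|\chi\|^{-2}$ on $\Xi_v$, and zero elsewhere. The Pontryagin dual of $\Xi_v$ is a quotient of $T$, of some rank $r\leq2d$. If $v$ is finite and some $T_z\neq0$, then $r<2d$. Some $r$ of the $\gamma_i$ generate a submodule of finite index in this dual. A character in $\Xi_v\cap\widehat T_n$ is determined, up to bounded ambiguity, by its values $\exp(2\pi\sqrt{-1}\,\nu_j/\ell^n)$ on them, where $|\nu_j|\leq\ell^n/2$. Moreover $\|\chi\|\gg|\nu|/\ell^n$. Only finitely many characters in $\Xi_v$ have $\nu=0$. Therefore
\[
\sum_{1\neq\chi\in\widehat T_n}P_v(\chi)\ll1+\ell^{2n}\sum_{\nu\in\Z^r,\ 0<|\nu|\leq\ell^n}|\nu|^{-2}\ll\ell^{n\max(3,r)} .
\]
As $2d\geq4$, both claims on the averages follow.
\end{proof}

\subsection{Construction of good barriers}\label{secbar}

Choose an integer $a\geq1$ that kills $u(\Sigma)$, and put $u'=[a]\circ u$. At a finite place $v$, let $\Ah$ be the identity component of the N\'eron model, a semi-abelian scheme. Let $A^+\subset A_v^{\an}$ be the open polydisc of points of $\Ah$ that reduce to $0$. Write $\Hh(z)^\circ$ for the valuation ring of $\Hh(z)$.

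\begin{lemma}\label{div}
If $u'(z)\in\Ah(\Hh(z)^\circ)$ and $T_z=0$, then $u'(z)\in\ell^n\Ah(\Hh(z)^\circ)$ for all $n$.
\end{lemma}

\begin{proof}
All $\ell^n$-division points of $u(z)$ are rational over $\Hh(z)$. So are all torsion points, and hence all $\ell^n$-division points of $u'(z)$. As $[\ell^n]$ is faithfully flat on $\Ah$, one of the latter is integral.
\end{proof}

\begin{prop}\label{barnf}
Let $K$ be a number field, let $v$ divide $\ell$, and take all $m_y=1$. For every $\varepsilon>0$ there is a good barrier at $v$ with all $\kappa_y\leq-\varepsilon$.
\end{prop}

\begin{proof}
For small $\delta\in|\C_v^\times|$, the $t_y$ are coordinates on disjoint closed discs of radius $\delta$ around the points $y$, and $u'$ maps these discs into $A^+$. Let $\Omega$ be the union of the open discs $|t_y|_v<\delta$, and put $\psi=\log\delta-\log|t_y|_v$. Then $\kappa_y=\log\delta$.

To see that the barrier is good, we use invariant differentials in the manner of Fontaine \cite{Fo}. A boundary point $z$ is the Gauss point of one of the discs. The derivation $\partial=t_y\,d/dt_y$ of $\Hh(z)$ preserves $\Hh(z)^\circ$. For an invariant $1$-form $\omega$ on $\Ah$, the map $x\mapsto\langle x^*\omega,\partial\rangle$ is a homomorphism $\Ah(\Hh(z)^\circ)\to\Hh(z)^\circ$. If $T_z=0$, it vanishes on $u'(z)$, by lemma \ref{div} and because $|\ell|_v<1$. Then ${u'}^*\omega=0$ for all $\omega$. This is impossible in characteristic zero.
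\end{proof}

\begin{prop}\label{barff}
Let $K$ be a function field. For suitable $m_y\geq1$ and some $\varepsilon>0$ there are good barriers at all places, whose constants $\kappa_{y,v}$ vanish for almost all $v$ and satisfy $\sum_v\kappa_{y,v}=-\varepsilon$ for every $y\in\Sigma$.
\end{prop}

\begin{proof}
\emph{Positivity of the height.} Let $L$ be a symmetric ample line bundle on $A$, rigidified at $0$ and equipped with its canonical metrics \cite{Zh}. We claim that $u(Y)$ has positive canonical height.

Otherwise it has a dense set of small points \cite[\S4]{Gu}. By the geometric Bogomolov conjecture for curves (\cite{Ya}; see also \cite[Theorem 1.1]{XY}) it is then \emph{special}. This means $u(Y)=\operatorname{tr}(W_{\bar K})+A_1+x$, where $\operatorname{tr}:A_{0,\bar K}\to A_{\bar K}$ is the $\bar K/\bar\F_p$-trace, $W\subset A_0$ is a subvariety over $\bar\F_p$, $A_1$ is an abelian subvariety, and $x$ is torsion.

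By condition a), $A_1=0$. The trace is purely inseparable onto its image. So $Y$ is a Frobenius twist of the normalization of $W$. By b), the points of $\Sigma$ correspond to points lying over torsion points of $A_0$, and these are defined over $\bar\F_p$. This contradicts c), and the claim follows.

\emph{A small section.} The metrized bundle $L'={u'}^*L$ therefore has positive self-intersection. By Tate's limit construction, its metrics are uniform limits of metrics given by $\Q$-line bundles $\mathcal M$ on projective models of $Y$. These agree with the canonical metrics outside a fixed finite set of places, and the numbers $\mathcal M^2$ converge to the self-intersection.

Fix a fibre $\Phi$ and a small rational $\delta>0$. For all good enough approximations, $\mathcal M-\delta\Phi$ has positive square and positive degree on the fibres. By Riemann--Roch on the surface, a multiple of it has a non-zero section. If the error of the approximation is small compared with $\delta$, this is a section $s$ of a power of $L'$ with
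\[
-\varepsilon:=\sum_v\log\|s\|_{v,\sup}<0 .
\]

\emph{The barriers.} Put
\[
m_y=\ord_ys,\qquad\Omega_v={u'}^{-1}(A^+),\qquad\psi_v=\log\|s\|_{v,\sup}-\log\|s\|_v\geq0 .
\]
The set $\Omega_v$ is not all of $Y^{\an}_v$, since $A^+$ contains no projective curve. On the points of $\Ah$, the canonical metric is the model metric of the rigidified extension of $L$ to $\Ah$, because that metric satisfies Tate's functional equation. So $L$ has a generator of norm $1$ on $A^+$, and $\psi_v$ is superharmonic on $\Omega_v$.

The rigidification identifies the leading coefficient of $s$ at $y$ with some $s_y\in K^\times$. We have $\kappa_{y,v}=\log\|s\|_{v,\sup}-\log|s_y|_v$, and the product formula gives $\sum_v\kappa_{y,v}=-\varepsilon$. This also shows $m_y\geq1$, since otherwise $\kappa_{y,v}=\psi_v(y)\geq0$ for all $v$.

It remains to examine $\partial\Omega_v$. Embed $\Ah$ as an open subscheme into a projective model of $A$. Choose a semistable model of $Y$ over the valuation ring of $\C_v$ to which $u'$ extends. Then $\Omega_v$ is the set of points whose reduction maps to $0$. A boundary point $z$ therefore corresponds to a component $E$ of the special fibre that meets the preimage of $0$ and is not contained in it. In particular the boundary is finite, $u'(z)\in\Ah(\Hh(z)^\circ)$, and the reduction of $u'(z)$ is a non-constant point of the semi-abelian special fibre $\Ah_v$ over $\bar\F_p(E)$.

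The group $\Ah_v(\bar\F_p(E))/\Ah_v(\bar\F_p)$ is free abelian. Indeed, it is an extension of a group of homomorphisms of abelian varieties by a power of $\bar\F_p(E)^\times/\bar\F_p^\times$. So the reduction of $u'(z)$ is not infinitely $\ell$-divisible, and $T_z\neq0$ by lemma \ref{div}.
\end{proof}

\subsection{Conclusion by the product formula}\label{secend}

\begin{proof}[Proof of theorem \ref{units}]
If $K$ is a number field, let $V$ consist of one place above $\ell$, and use the barrier of proposition \ref{barnf} for an arbitrary $\varepsilon$. If $K$ is a function field, use the weights and barriers of proposition \ref{barff}, and let $V$ be the finite set of places where $B_v$, $P_v$ or some $\kappa_{y,v}$ is non-zero. In both cases $\sum_{v\in V}\kappa_{y,v}\leq-\varepsilon$ for all $y$.

For $v\in V$, let $E_v$ be the set of characters that are trivial on $T_z$ for some $z\in\partial\Omega_v$. It has density zero. Put
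\[
Q=\sum_vP_v+\sum_{v\notin V}B_v+\sum_{v\in V}\bigl(B_v+\max_y|\kappa_{y,v}|\bigr)\mathbf 1_{E_v}\ \geq0 .
\]
By lemma \ref{compare} and proposition \ref{local}, every normalized $\chi$-unit satisfies
\[
\sum_vb_v(F)\leq-\varepsilon+Q(\chi).
\]
For $\sigma\in G_K$, the conjugate $(\sigma F,\sigma\tilde y)$ is a normalized $\sigma\chi$-unit with leading coefficient $\sigma\operatorname{lc}(F)$. Integrating and using \eqref{product}, we find $\int_{G_K}Q(\sigma\chi)\,d\sigma\geq\varepsilon$.

As $G_K$ permutes $\widehat T_n\ohne\{1\}$, the characters admitting a normalized unit have upper density at most $q/\varepsilon$. Here $q$ is the upper limit of the averages of $Q$ over $\widehat T_n\ohne\{1\}$. For a function field, $q=0$. For a number field, $q$ is finite and independent of $\varepsilon$, and we let $\varepsilon\to\infty$.
\end{proof}

\begin{cor}\label{zero}
Let $A$ have dimension $d\geq2$ over a finitely generated field $k$, and let $Z$ be a curve in $A$. Suppose that the normalization of each one-dimensional component of $Z_{\bar k}$ satisfies condition \ref{cond} a) and, marked with its points above $0$, cannot be defined over a finite field. Then $\af(Z)=0$.
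\end{cor}

\begin{proof}
Suppose $0\neq\mu\in\af(Z)$. Divide $\mu$ by the largest possible power of $\ell$ and reduce it to $R/\ell R=\F_\ell[[x_1,\dots,x_{2d}]]$. Let $x^\alpha$ be its smallest monomial in the graded lexicographic order. Its multiples by the monomials $x^\nu$ with all $\nu_i+\alpha_i<\ell^n$ are linearly independent modulo $(x_1^{\ell^n},\dots,x_{2d}^{\ell^n})$. Hence the kernel of
\[
\Q[A[\ell^n]]\longrightarrow\CH_0(Z_{n,\bar k})\otimes\Q
\]
has dimension at least $\prod_i(\ell^n-\alpha_i)=(1-o(1))\ell^{2dn}$.

Use the notation of section \ref{secrat}. Each element of this kernel is the push-forward of a principal $\Q$-divisor on $Y_n$. This divisor has support in $\Sigma_n$, and by averaging we may take it $G_\infty$-invariant.

Let $y\in\Sigma$ map to a non-torsion point. By lemma \ref{kummer}, $G_\infty$ acts on the fibres above $y$ by translations through a non-zero, hence infinite, subgroup of $T$. So it has only $o(\ell^{2dn})$ orbits on the fibre in $Y_n$. Thus the principal $\Q$-divisors supported above the remaining points of $\Sigma$ still form a space of dimension at least $(1-o(1))\ell^{2dn}$. This contradicts theorem \ref{units}, applied to each component of $Y$ that contains such a point.
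\end{proof}

\section{The connection between the polylogarithm and curves and surfaces}

We now combine the preceding parts, first for arbitrary abelian varieties and then for Jacobians. We will use the following consequence of restriction and corestriction: if $o_X$ vanishes over a finite extension $k'$ of a field $k$, then $[k':k]\,o_X=0$.

\subsection{The support of the polylog on an abelian variety}

\begin{prop}\label{ci}
Let $A$ be an abelian variety over a field $k$, and let $c(A/k)<m\leq d$. Then $\Pol_A$ is supported on every intersection $Z$ of $d-m$ ample divisors through $0$.
\end{prop}

\begin{proof}
The complement $A\ohne Z$ is covered by $d-m$ affine open sets. By Artin's vanishing theorem its geometric cohomological dimension is at most $2d-m-1$. So $R\pi_*(\Lh|_{A\ohne Z})[-1]$ lies in degrees $\leq-m$. By lemma \ref{van}, $\Ext^{2d-1}_{A\ohne Z}(\pi^*\I,\Log(d))=0$.
\end{proof}

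Over any field the divisors can be chosen so that $\dim Z=m$.

\begin{thm}\label{mainA}
Let $A$ be an abelian variety over a finitely generated field $k$, and let $\Lambda=\Z_\ell$. The following are equivalent:
\begin{itemize}
\item[a)] over a finite extension of $k$, the class $\Pol_A$ is supported on a curve;
\item[b)] a non-zero multiple of $\Pol_A$ is supported on a curve;
\item[c)] $\Pol_A$ is rationally supported on a curve;
\item[d)] $A_{\bar k}$ is isogenous to a product of elliptic curves and of abelian varieties defined over finite fields.
\end{itemize}
If $k$ is a global field, the least dimension of a support of a non-zero multiple of $\Pol_A$ is $1$ in this case and $2$ otherwise. The class $\Pol_A$ itself is then supported in dimension $\leq2$ if $\ell$ is odd or $k$ has no real place, and $2\Pol_A$ always is.
\end{thm}

\begin{proof}
An elliptic curve supports its own polylog. Over a finite field the polylog is supported on a curve by propositions \ref{cd} and \ref{ci}, and this persists under field extensions. So d) implies a), by lemma \ref{prod}. Taking the image of the curve in $A$ and using corestriction, we see that a) implies b). Clearly b) implies c).

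Assume that c) holds for a curve $Z$ and that d) fails. After a finite extension there is a surjection $\varphi:A\to B$, where $B$ is geometrically simple of dimension $\geq2$ and is not geometrically isogenous to an abelian variety defined over a finite field. The image of $I$ in $\widehat R_B$ is non-zero. So $\af(\varphi(Z))\neq0$, by proposition \ref{chow}.

Let $Y$ be the normalization of a one-dimensional component of $\varphi(Z)_{\bar k}$. Condition \ref{cond} a) holds because $B$ is simple. So $B$ is isogenous to an abelian subvariety of the Jacobian of $Y$. If $Y$ were defined over $\bar\F_p$, this subvariety would be too, by Chow's rigidity theorem. Hence $Y$ is not defined over a finite field, and corollary \ref{zero} gives $\af(\varphi(Z))=0$, a contradiction.

For global fields the upper bound follows from propositions \ref{cd} and \ref{ci}, applied over $k(\sqrt{-1})$ if necessary. A support cannot be finite, because then $\Rh\to\Ch_Z$ is split injective and no non-zero multiple of $o_Z$ vanishes.
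\end{proof}

\subsection{The polylog on the Jacobian without pull-back}

Let $C/S$ be a smooth proper curve with geometrically connected fibres of genus $g\geq1$, with a section $e$ and Jacobian $J$. Let $C^{(m)}$ be its $m$-th symmetric power, pointed by $me$, and let
\[
f_m:C^{(m)}\to J,\qquad D\mapsto\Oh(D-me).
\]
We embed $C$ into $J$ by $i=f_1$. The opposite sign, used in \cite{Ki2}, makes no difference.

\begin{prop}\label{sym}
If $m>c(J/S)$, then $\Pol_J=f_{m*}\xi$ for some
\[
\xi\in\Ext^{2m-1}_{C^{(m)}\ohne\{me\}}(\pi^*\I_J,f_m^*\Log_J(m)).
\]
\end{prop}

\begin{proof}
Choose $m'\geq\max(m,2g-1)$. Then $C^{(m')}$ is a projective bundle over $J$; let $h$ be its hyperplane class. Multiplication by $h^j$ followed by the trace gives an isomorphism
\[
\Ch_{C^{(m')}}\cong\bigoplus_{j=0}^{m'-g}\Ch_J(j)[2j]=\bigoplus_{j=0}^{m'-g}\Lambda(j)[2j].
\]
By the projection formula, the $j$-th component of $\Rh\to\Ch_{C^{(m')}}$ is the augmentation multiplied by the restriction of $h^j$ to the base point. Hence $o_{C^{(m')}}=0$.

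Adding $e$ embeds $C^{(j-1)}$ into $C^{(j)}$. The complement is $(C\ohne e)^{(j)}$, whose fibres are smooth and affine of dimension $j$. By Artin's vanishing theorem, the cone of $\Ch_{C^{(j-1)}}\to\Ch_{C^{(j)}}$ lies in degrees $\leq-j$. So the fibre of $\Ch_{C^{(m)}}\to\Ch_{C^{(m')}}$ is lisse and lies in degrees $\leq-m$. The map $o_{C^{(m)}}$ factors through this fibre, and therefore vanishes by lemma \ref{van}. Now apply theorem \ref{formal}.
\end{proof}

\begin{thm}\label{mainJ}
\begin{itemize}
\item[a)] If $S$ is the spectrum of a finite field, then $\I_C\to\I_J$ has a section $s$, and in $\Ext^{2g-1}_{J^\circ}(\pi^*\I_J,\Log_J(g))$ one has
\[
\Pol_J=s^*\gamma(\Pol_C)\cup(\cl(C)\otimes\Log_J(1)).
\]
\item[b)] If $S$ is the spectrum of a global field $k$, then $\Pol_J$ is the push-forward of a class of degree $3$ on $C^{(2)}\ohne\{2e\}$, provided that $\ell$ is odd or $k$ has no real place. For $2\Pol_J$ this always holds. Over an arbitrary base, $\Pol_J$ is a push-forward from $C^{(m)}$ for every $m>\cd_\ell S$.
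\item[c)] Let $S$ be normal with finitely generated function field $k$, let $g\geq2$, and let $\Lambda=\Z_\ell$. A non-zero multiple of $\Pol_J$ has the form
\[
\xi\cup(\cl(C)\otimes\Log_J(1)),\qquad\xi\in\Ext^1_{J^\circ}(\pi^*\I_J,i_*i^*\Log_J(1)),
\]
if and only if $(C,e)_{\bar k}$ can be defined over a finite field. If it cannot, then over $k$ the polylog is not even rationally supported on $C$.
\end{itemize}
\end{thm}

\begin{proof}
a) The map $\I_C\to\I_J$ is a surjection of lisse pro-sheaves \cite[Lemma 3.1.2]{Ki2}. It splits by proposition \ref{cd} and lemma \ref{van}. Pull \eqref{kings} back along a section $s$, and note that $s^*\beta$ is the identity.

b) This follows from propositions \ref{cd} and \ref{sym}, with corestriction from $k(\sqrt{-1})$ for the statement on $2\Pol_J$.

c) By theorem \ref{formal}, a multiple of $\Pol_J$ has the stated form if and only if the same multiple of the identity of $\I_J$ factors through $\Nh_C$. Both $\I_J$ and $\Nh_C$ are lisse pro-sheaves and $S$ is normal, so this may be checked over $k$.

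Suppose that $(C,e)_{\bar k}$ is defined over a finite field. Then $o_C$ vanishes over a finite extension of $k$, by a) and base change. So a non-zero multiple of $o_C$ vanishes over $k$. If $(C,e)_{\bar k}$ is not defined over a finite field, then $\af(C)=0$ by corollary \ref{zero}. By proposition \ref{chow}, the polylog is then not rationally supported on $C$.
\end{proof}

\begin{rem}
a) The obstruction $o_C$ measures the Galois action on the metabelian quotient of the pro-$\ell$ fundamental group of $C$. The action on the smaller quotient of nilpotency class two is governed by the Ceresa cycle, by Hain and Matsumoto \cite{HM}. That class is torsion for hyperelliptic curves and for some others \cite{BLLS}. Part c) covers these curves too.

b) Over a finitely generated field that is neither finite nor global, suppose that condition d) of theorem \ref{mainA} fails. Then the least dimension of a support of a non-zero multiple of $\Pol_A$ lies between $2$ and $\min(d,1+\cd_\ell k(\sqrt{-1}))$. We do not know its exact value in general.
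\end{rem}

\end{document}
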